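\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Online Carpooling using Bit Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online carpooling, edges on $n$ vertices must be oriented as they arrive, so that the in-degree and out-degree of every vertex stay close. Gupta, Krishnaswamy, Kumar and Singla proved that an efficient algorithm keeps the difference polylogarithmic in $nT$, with high probability, over $T$ independent samples from the edges of any given graph.

\medskip

We give a proof that takes a few lines. Every vertex holds a random binary string. The endpoints of an arriving edge exchange the first bit on which they disagree, and the edge points to the endpoint that receives the $1$. This operation is its own inverse, so the strings stay uniformly random. A union bound then gives discrepancy at most $\lceil\log_2(T/\delta)\rceil$ with probability $1-\delta$.

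\medskip

A separate short argument takes the random bits from the arrivals themselves. It gives a deterministic algorithm with discrepancy $O(\log(T/\delta))$ that does not need to know $T$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the \emph{edge orientation} problem, edges $e_1,\dots,e_T$ on a set $V$ of $n$ vertices are revealed in order, and each must be given a permanent direction before the next is seen. Let $d^t_v$ be the in-degree minus the out-degree of $v$ after $t$ edges. The aim is to keep the \emph{discrepancy}
\[
D_T:=\max_{t\le T}\,\max_{v\in V}\,|d^t_v|
\]
small. If an edge is a shared ride and its direction names the driver, this is the two-person case of the carpool problem of Fagin and Williams~\cite{FW83}.

Ajtai et al.~\cite{AAN98} showed that worst-case inputs force discrepancy $\Omega(n)$ on deterministic algorithms, and that much better is possible for random edges of the complete graph. Gupta, Krishnaswamy, Kumar and Singla~\cite{GKKS20} allowed the edges to be independent uniform samples from an arbitrary given graph $G$. Their main theorem says that an efficient algorithm achieves $D_T\le\operatorname{polylog}(nT)$ with high probability. We prove it in the following form.

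\begin{theorem}[Main Theorem]
\label{thm:main}
Let $T\ge1$, let $0<\delta<1$, and put $k=\lceil\log_2(T/\delta)\rceil$. There is a randomized online algorithm, taking $O(k)$ time per edge, that achieves $D_T\le k$ with probability at least $1-\delta$ on i.i.d.\ samples from the edges of any graph. The same holds for every edge sequence that is independent of the algorithm's random bits.
\end{theorem}

Taking $\delta=(nT)^{-c}$ for any constant $c>0$ gives \cite[Theorem~1.1]{GKKS20}, with discrepancy $O(\log(nT))$.

The algorithm of Gupta et al.\ has two features that their theorem does not demand: it tosses no coins, and it is not told $T$. We can keep both at the cost of a constant factor.

\begin{theorem}[Deterministic Version]
\label{thm:det}
There is a deterministic online algorithm that is given only $G=(V,E)$ and has the following guarantee on independent uniform samples from $E$. For every $T\ge1$ and $0<\delta\le1/2$, with probability at least $1-\delta$, it achieves $D_T=O(\log(T/\delta))$ and handles the first $T$ edges in total time $O(n+|E|+T\log(T/\delta))$.
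\end{theorem}

\subsection{Our Techniques}

Suppose that each vertex has a slot with room for one token. If exactly one endpoint of an arriving edge has a token, we pass it to the other endpoint and orient the edge the same way. The edges handled like this contribute at most $1$ to any $|d^t_v|$, however many there are, because $v$ alternates between giving and receiving.

If the slots are initially filled by fair coins, this rule handles any given edge with probability $1/2$. The remaining edges are offered to a second slot, then a third, and so on. With $k$ slots the discrepancy is at most $k$ as long as no edge is left over, and a given edge is left over with probability $2^{-k}$. Algorithm~\ref{alg:swap} records the slots of a vertex as a binary string.

\begin{algorithm}[h]
\caption{$\mathbf{BitSwap}$ (label length $k$)}
\label{alg:swap}
\begin{algorithmic}[1]
\State give each vertex $v$ an independent, uniformly random label $x_v\in\{0,1\}^k$.
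\For{each arriving edge $\{u,v\}$}
  \If{$x_u=x_v$}
    \State call the edge a \emph{tie}, orient it arbitrarily, and leave the labels alone.
  \Else
    \State let $i$ be the first position with $x_u(i)\ne x_v(i)$.
    \State orient the edge from the endpoint whose $i$th bit is $1$ to the one whose $i$th bit is $0$.
    \State exchange $x_u(i)$ and $x_v(i)$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

For example, labels $x_u=01\mathbf{1}0$ and $x_v=01\mathbf{0}1$ give the orientation $u\to v$, and become $01\mathbf{0}0$ and $01\mathbf{1}1$.

Section~\ref{sec:swap} contains the whole proof of Theorem~\ref{thm:main}. Its only tools are the union bound and the fact that a bijection of a finite set preserves the uniform distribution. Section~\ref{sec:det} proves Theorem~\ref{thm:det} by dealing the arrivals into nine classes, each of which uses the other arrivals as its coins.

\subsection{Related Work}

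The proof in~\cite{GKKS20} decomposes $G$ into weakly regular expanders. On each of them it couples the greedy algorithm to a $(1+\beta)$-process and bounds the drift of a hyperbolic-cosine potential. This gives discrepancy $O(\log^5(nT))$ on each expander, and a vertex lies in $O(\log^2 n)$ expanders. Bansal et al.~\cite{BJMSS21} treat i.i.d.\ arrivals with a different potential.

Several results on online vector balancing also imply the theorem, even for sequences fixed in advance by an adversary. The self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS21} achieves $O(\log(nT/\delta))$; see also~\cite[Section~10.1]{BN26}. Its analysis is short, but it needs an inductive subgaussian estimate in all directions, and must control the event that the prescribed bias is not a valid probability. Kulkarni, Reis and Rothvoss~\cite{KRR24} obtained $O(\sqrt{\log T})$ by convex geometry, and Aden-Ali~\cite{AA26} matched this efficiently by coupling three Gaussian walks. For carpooling itself, Lei~\cite{Lei26}, building on Bansal et al.~\cite{BPSS26}, reached the optimal $O((\log T)^{1/3})$ with an algorithm that is not known to be efficient. These last three bounds are better than ours. Our gain is in the proof, which has no potential function, coupling or concentration inequality.

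The closest argument that we know is that of Liu, Sah and Sawhney~\cite{LSS22}, and two ideas used here appear there. One is to run a stationary walk that may decline a step, so that the discrepancy is the difference of two of its states. The other is to pass declined steps to further copies of the walk. Their walk preserves a Gaussian, and its transition probabilities are infinite series. Smirnov and Vershynin~\cite{SV26} and Altschuler and Tikhomirov~\cite{AT26} use walks confined to a bounded body. For edges, such a walk can be replaced by the exchange of two bits. This is the classical stirring move of the symmetric exclusion process~\cite{Lig85}. All the copies together then form a single involution, and no transition probabilities remain to be designed or checked.

Finally, Lei~\cite{Lei26} records that a randomized algorithm of Kalai, reported by Naor~\cite{Nao05}, already achieves $O(\log T)$. The order of the bound in Theorem~\ref{thm:main} is therefore not new. We have not been able to consult Naor's note, so the comparisons above do not cover it, and we cannot exclude that Kalai's rule is the same as Algorithm~\ref{alg:swap}. We have not seen Theorem~\ref{thm:det} elsewhere.

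\subsection{Notation}

Every edge has two distinct endpoints, and the same edge may arrive many times. For a binary string $y$, let $|y|$ be its number of ones. Let $\Omega=(\{0,1\}^k)^V$ be the set of labelings, and let $x^t\in\Omega$ be the labeling after $t$ edges. Thus $x^0$ is uniform on $\Omega$.

\section{The Swap Algorithm on Arbitrary Graphs}
\label{sec:swap}

We make two observations about a step of Algorithm~\ref{alg:swap}, and then combine them.

\subsection{One-Step Change in the Labels}

\begin{lemma}
\label{lem:count}
If none of $e_1,\dots,e_T$ is a tie, then $D_T\le k$.
\end{lemma}

\begin{proof}
At each step the label of the head gains a one and the label of the tail loses a one. Hence $d^t_v=|x^t_v|-|x^0_v|$ for all $v$ and all $t\le T$. Both terms lie between $0$ and $k$.
\end{proof}

\begin{lemma}
\label{lem:uniform}
For every fixed edge sequence and every $t$, the labeling $x^t$ is uniform on $\Omega$.
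\end{lemma}

\begin{proof}
Let $F_e:\Omega\to\Omega$ be the update performed on the edge $e=\{u,v\}$. It does not change the set of positions where $x_u$ and $x_v$ differ. A second application therefore exchanges the same two bits again, or again does nothing. So $F_e$ is its own inverse, and $x^t=F_{e_t}\circ\dots\circ F_{e_1}(x^0)$ is the image of a uniform labeling under a fixed bijection.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The edge sequence is independent of $x^0$, so we may fix it. By Lemma~\ref{lem:uniform}, when $e_t$ arrives its endpoints carry independent uniform $k$-bit labels. So $e_t$ is a tie with probability $2^{-k}$. By Lemma~\ref{lem:count} and the union bound,
\begin{equation}
\label{eq:tail}
\Pr[D_T>k]\ \le\ \Pr[\text{one of $e_1,\dots,e_T$ is a tie}]\ \le\ T2^{-k}\ \le\ \delta .
\end{equation}
A label can be drawn when its vertex first appears, so each edge takes $O(k)$ time.
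\end{proof}

\begin{remark}
We never condition on the absence of earlier ties, which would bias the labels. A tie is a fixed point of $F_e$, so Lemma~\ref{lem:uniform} holds unconditionally. The union bound needs nothing more.
\end{remark}

\section{Removing the Randomness}
\label{sec:det}

This section is needed only for Theorem~\ref{thm:det}. We first remove the parameter $k$ by drawing bits on demand, and show that a constant number of bits per edge suffices. We then read these bits from the input.

\subsection{Labels of Unbounded Length}

\begin{defn}[Lazy Swap Process]
The process reads from an infinite \emph{tape} of bits. Each label has positions $1,2,\dots$, all initially blank. On an edge $\{u,v\}$, it compares $x_u(i)$ with $x_v(i)$ for $i=1,2,\dots$ in turn. Before each comparison it fills whichever of these two positions are blank with the next tape bits, using a fixed order on the vertices. At the first difference it orients the edge and exchanges the two bits as in Algorithm~\ref{alg:swap}.
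\end{defn}

\begin{lemma}
\label{lem:lazy}
Run the lazy process on a fixed edge sequence with a tape of independent fair bits. For all positive integers $k,T,s$:
\begin{itemize}
\item[(a)] with probability at least $1-T2^{-k}$, we have $D_T\le k$ and each of the first $T$ edges takes at most $k$ comparisons;
\item[(b)] with probability at least $1-e^{-s/2}$, the first $s$ edges are oriented using at most $8s$ tape bits.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A blank position has had no effect on the run. So the distribution of the comparisons and orientations is unchanged if we fill all positions with independent fair bits in advance. The process then agrees with Algorithm~\ref{alg:swap}, run on the first $k$ positions, until that algorithm meets a tie. As in~\eqref{eq:tail}, this happens within $T$ edges with probability at most $T2^{-k}$.

(b) Call a comparison \emph{fresh} if it reads from the tape. A fresh comparison reads at most two bits, and finds a difference with probability exactly $1/2$ given the past. The outcomes of the fresh comparisons are thus independent fair coins; if there are only finitely many, we pad them with further coins.

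Suppose the first $s$ edges need more than $8s$ bits. Then they make more than $4s$ fresh comparisons. Every difference finishes an edge, so fewer than $s$ of the first $4s$ fresh comparisons find one. Hoeffding's inequality~\cite{Hoe63} states that $\Pr[\mathrm{Bin}(N,\frac12)\le N/2-a]\le e^{-2a^2/N}$ for $a\ge0$. Taking $N=4s$ and $a=s$ bounds the probability of this event by $e^{-s/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:det}}

For the analysis, extend the input to an infinite i.i.d.\ sequence. We may assume that $|E|$ is even. If it is odd, set one edge of $G$ aside and orient its arrivals in alternating directions, which adds at most $1$ to the discrepancy. If no edge remains we are done. Otherwise the other arrivals, renumbered, are independent and uniform on the remaining edges.

Color half of the edges $0$ and the other half $1$, so that the colors of the arrivals are independent fair bits. Orient $e_1,\dots,e_8$ by any fixed rule, and split the later times into nine classes
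\[
C_j=\{9s+j: s\ge1\},\qquad j=0,\dots,8.
\]
The \emph{ideal run} of class $j$ is the lazy process on the edges $(e_t)_{t\in C_j}$ whose tape lists the colors of $(e_t)_{t\notin C_j}$ in order. This tape is independent of the edges of the class, so Lemma~\ref{lem:lazy} applies to each ideal run. The nine runs depend on one another, but we will only take a union bound over them.

The algorithm simulates the ideal runs. When the $s$th edge of class $j$ arrives, at time $9s+j$, the first $8s+j$ bits of that class's tape are known. The algorithm resumes the simulation of the class and continues until it has oriented this edge or needs a tape bit beyond the first $8s$. In the first case it copies the orientation. In the second case it pauses the simulation, calls the edge \emph{late}, and orients it by any fixed rule. That choice has no effect on the ideal run. The algorithm is deterministic and online, and uses neither $T$ nor $\delta$.

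Fix an integer $k\ge1$ and a class. By Lemma~\ref{lem:lazy}(b), the probability that its $s$th edge is late for some $s>2k$ is at most
\[
\sum_{s>2k}e^{-s/2}\ \le\ 2e^{-k}\ \le\ 2\cdot2^{-k}.
\]
So, with probability at least $1-(T+2)2^{-k}$, the class has at most $2k$ late edges and its ideal run satisfies the conclusion of Lemma~\ref{lem:lazy}(a). Reversing an edge changes any $d^t_v$ by at most $2$. The class therefore contributes at most $k+2\cdot2k=5k$ to $D_T$.

Adding the nine classes, the first eight arrivals and the edge set aside, we get
\[
\Pr[D_T>45k+9]\ \le\ 9(T+2)2^{-k}.
\]
Take $k=\lceil\log_2(9(T+2)/\delta)\rceil=O(\log(T/\delta))$. Outside the same failure event, the simulations make at most $kT$ comparisons in total, and the setup takes $O(n+|E|)$ time. This proves Theorem~\ref{thm:det}. \qed

\end{document}
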